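\documentclass[leqno,11pt,a4paper]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\setlist[enumerate]{label=\normalfont(\roman*),leftmargin=2pc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\numberwithin{equation}{section}

\newcommand{\kk}{\mathbb{K}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\bfa}{\mathbf{a}}
\newcommand{\mfm}{\mathfrak{m}}
\newcommand{\EE}{\mathscr{E}}
\newcommand{\FF}{\mathscr{F}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\II}{\mathscr{I}}
\newcommand{\JJ}{\mathscr{J}}
\newcommand{\KK}{\mathscr{K}}
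\newcommand{\LL}{\mathscr{L}}
\newcommand{\NN}{\mathscr{N}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\YY}{\mathcal{Y}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}
\title{A short proof of the classification of smooth Quot schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Ramkumar's classification of the smooth Quot schemes of a direct sum of line bundles on projective space.
The proof works in every characteristic, and uses neither Borel-fixed points nor the lexicographic component.
The classification of smooth Hilbert schemes, due to Skjelnes and Smith, is not assumed and is reproved along the way.
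\end{abstract}
\maketitle

\section{Introduction}
Hilbert and Quot schemes of projective space are often singular, but they have one good global property. Hartshorne \cite{Har66} showed that the Hilbert schemes are connected, and Pardue \cite{Par96} extended this to quotients of any direct sum of line bundles.
It is now also known exactly which of these schemes are smooth.
Following work of Fogarty \cite{Fog68}, Staal \cite{Sta20} and Ramkumar \cite{Ram23}, the question was settled for Hilbert schemes by Skjelnes and Smith \cite{SS23}, for trivial bundles by Skjelnes, Smith and Stillman \cite{SSS26}, and for all split bundles by Ramkumar \cite{Ram26}.
The purpose of this note is to deduce the whole classification from connectedness by a few tangent space arguments.

Fix an algebraically closed field $\kk$, an integer $n\geq1$, and a sequence of integers $\bfa=(a_1\leq\cdots\leq a_r)$. Put $\EE=\bigoplus_{i=1}^r\OO_{\PP^n}(-a_i)$.
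A \textbf{partition} $\lambda=(\lambda_1\geq\cdots\geq\lambda_\ell)$ has positive parts and may be empty; exponents record repeated parts.
Given $0\leq s<r$ and a partition with all parts at most $n$, we set $q=r-s$ and
$$
p_\lambda(t)=\sum_{i=1}^{\ell}\binom{t+\lambda_i-i}{\lambda_i-1},
\qquad
P(t)=\sum_{j>q}\binom{t-a_j+n}{n}+p_\lambda(t-a_q),
\qquad
\QQ_\bfa(s,\lambda)=\Quot^P_{\PP^n}(\EE).
$$
The quotients parametrized by $\QQ_\bfa(s,\lambda)$ have rank $s$, and their kernels have rank $q$.

\subsection{The classification}
We prove the following result, which is \cite[Theorem~E]{Ram26}.

\begin{mainthm}\label{main}
The scheme $\QQ_\bfa(s,\lambda)$ is smooth in the following cases and in no others.
\begin{enumerate}
\item $n=1$, so that $\lambda=(1^b)$, and $b=0$, or $q=1$, or no index $j>q$ satisfies $a_1+2\leq a_j\leq a_q+b$.
\item $n=2$ and $q=1$.
\item $n\geq3$, $q=1$, and the partition $\nu$ formed by the parts of $\lambda$ smaller than $n$ is of one of three types:
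\begin{enumerate}[label=\normalfont(\alph*)]
\item no part of $\nu$ equals one;
\item $\nu=(1^d)$, where $1\leq d\leq3$;
\item $\nu=(m^d,1)$, where $2\leq m<n$, $d\geq1$ and $(m,d)\notin\{(2,2),(2,3)\}$.
\end{enumerate}
\item $n\geq2$, $q\geq2$, and no part of $\lambda$ equals one, or $\lambda=(1)$.
\item $n\geq2$, $q\geq2$, $\lambda=(n^c,1)$ for some $c\geq1$, and $c+a_q-a_{q-1}\geq3$ if $n=2$.
\end{enumerate}
Whenever it is smooth, it is irreducible.
\end{mainthm}

Connectedness is used in both directions.
To prove smoothness, we map a smooth variety to the Quot scheme with closed image and surjective differential. The image is then open, and hence is everything.
To prove singularity, we show that the dimension of the tangent space is not constant.

Almost all singular cases come from adding a point $p$ to a subscheme $Y$.
When $q\geq2$, we place $p$ and $Y$ in different summands of $\EE$. As $p$ moves, the tangent space detects the number of local equations of $Y$ at $p$, so smoothness forces $Y$ to be a divisor (Lemma~\ref{moving_point}).
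For Hilbert schemes, a one-parameter subgroup takes the place of the second summand, and smoothness forces $Y$ to be a local complete intersection (Lemma~\ref{fixed_locus}).

\subsection{Relation to earlier work}
The proof in \cite{Ram26} tests smoothness at Borel-fixed points.
It relies on Pardue's description of these points, the Reeves--Stillman theorem \cite{RS97}, the uniqueness theorem of \cite{Sta20}, and a lemma on sums of Hilbert polynomials from \cite{SSS26}.
It describes the lexicographic component by residual flags and identifies the fixed points on it by double saturation.
For case (iii) it quotes \cite{SS23}.
None of this is needed here. Besides standard facts, we use only the three classical theorems stated in Section~\ref{sec:def}.
On the other hand, we do not recover the results of \cite{Ram26} on the lexicographic component or the radius.

Several ingredients come from earlier work.
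Proposition~\ref{rank_one} is \cite[Proposition~4.5]{Ram26}, which extends \cite[Theorem~1.4]{Fog68}; the use of determinants in its proof also follows \cite{Ram26}.
An open and closed argument of our kind appears in \cite[Proposition~4.11]{Ram26}.
The variety $\RR$ in Proposition~\ref{one_point} is a residual Quot scheme in the sense of \cite{Ram26}, and for plane curves in $\PP^3$ it was studied by Chen and Nollet \cite{CN12}.
The test points in Lemma~\ref{moving_point} and Proposition~\ref{line} are modelled on those of \cite[Lemmas~5.1 and~5.2]{Ram26}.
Realizing nested Hilbert schemes as torus-fixed loci is a familiar device in enumerative geometry \cite{GSY20,TT20}.
The two exceptions in (iii)(c) are classical; see \cite[Example~4.4]{SS23}.

\section{Deformation theory of Quot schemes}\label{sec:def}
In this section we list the results that we quote and derive two criteria from connectedness.

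\begin{notation}
Schemes are of finite type over $\kk$, and points are closed points.
We abbreviate $\QQ_\bfa(s,\lambda)$ to $\QQ$. For $\EE=\OO_{\PP^n}$ this is $\Hilb^{p_\lambda}(\PP^n)$.
A point of $\QQ$ is named by its kernel $\KK\subseteq\EE$, and we write $\FF=\EE/\KK$.
The tangent space at $\KK$ is $\Hom(\KK,\FF)$, and $\QQ$ is smooth at $\KK$ if $\Ext^1(\KK,\FF)=0$ \cite[Propositions~2.2.7 and~2.2.8]{HL}.
We write $\kk_p$ for the structure sheaf of a point $p$, and $\PP(V)$ for the space of lines in $V$.
\end{notation}

\begin{thm}[{Pardue \cite[Theorem~36]{Par96}}]\label{pardue}
The scheme $\QQ$ is connected.
\end{thm}

\begin{thm}[{Fogarty \cite[Theorem~2.4]{Fog68}}]\label{fogarty}
The scheme $\Hilb^d(\PP^2)$ is smooth and irreducible of dimension $2d$.
\end{thm}

\begin{thm}[{Iversen \cite[Proposition~1.3]{Ive72}}]\label{iversen}
The fixed-point scheme of a torus acting on a smooth variety is smooth.
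\end{thm}

\begin{lemma}\label{criteria}
\leavevmode
\begin{enumerate}
\item If $\QQ$ is smooth, then it is irreducible and $\dim\Hom(\KK,\FF)$ does not depend on $\KK$.
\item Let $\pi:\RR\to\QQ$ be a morphism from a nonempty smooth scheme. If $\pi$ has closed image and its differential is surjective at every point, then $\pi$ is surjective and $\QQ$ is smooth.
\end{enumerate}
\end{lemma}
\begin{proof}
Item (i) is immediate from Theorem~\ref{pardue}.
For (ii), let $z\in\RR$, and embed a neighbourhood of $\pi(z)$ as a closed subscheme of a smooth variety $M$ having the same tangent space at $\pi(z)$.
The map to $M$ is smooth at $z$, so $\OO_{M,\pi(z)}\to\OO_{\RR,z}$ is injective.
As it factors through $\OO_{\QQ,\pi(z)}$, we have $\QQ=M$ near $\pi(z)$.
Thus $\QQ$ is smooth along the image, and $\pi$ is smooth, hence open.
By Theorem~\ref{pardue}, the image is all of $\QQ$.
\end{proof}

The definition of $p_\lambda$ gives $p_{(\rho,1)}=p_\rho+1$ for every partition $\rho$, and
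\begin{equation}\label{detach}
p_{(n^c,\nu)}(t)=\binom{t+n}{n}-\binom{t-c+n}{n}+p_\nu(t-c).
\end{equation}

\begin{lemma}\label{examples}
Let $\rho=(n^c,\nu)$, where the parts of $\nu$ are smaller than $n$.
There is a subscheme $Y\subsetneq\PP^n$ with Hilbert polynomial $p_\rho$.
If $\nu\neq\varnothing$, we may take $\II_Y$ not to be invertible. If also $c\geq1$, we may take $Y$ not to be a local complete intersection.
\end{lemma}
\begin{proof}
There is a subscheme $W$ of a hyperplane with Hilbert polynomial $p_\nu$: it is empty if $\nu=\varnothing$, and is otherwise given by induction on $n$.
Let $\II_Y=f\II_W$ for a nonzero form $f$ of degree $c$. By \eqref{detach}, $Y$ has Hilbert polynomial $p_\rho$.
Since $W$ has codimension at least two in $\PP^n$, the ideal $\II_Y$ is not principal at any $p\in W$.
If $c\geq1$, choose $f$ to vanish at $p$. Then $\II_Y$ has height one at $p$, so it is not generated there by a regular sequence.
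\end{proof}

In particular, $\QQ$ is nonempty, since it contains $\bigoplus_{i<q}\OO(-a_i)\oplus\II_Y(-a_q)$ for any $Y$ with Hilbert polynomial $p_\lambda$.

\section{Families of smooth Quot schemes}
We treat in turn kernels of rank one, partitions with no part equal to one, and the effect of adding a single point.

\subsection{Kernels of rank one}

\begin{prop}\label{rank_one}
Let $q=1$ and $\lambda=(n^c,\nu)$, where the parts of $\nu$ are smaller than $n$. Put $e=a_1+c$.
Sending $(W,f)$ to the image of $\II_W(-e)$ under $f:\OO(-e)\to\EE$ defines an isomorphism
$$
\Hilb^{p_\nu}(\PP^n)\times\PP\bigl(H^0(\EE(e))\bigr)\xrightarrow{\ \sim\ }\QQ.
$$
\end{prop}
\begin{proof}
A $T$-point of the source consists of a flat family $W$, a line bundle $\LL$ on $T$, and a map $f:\OO(-e)\otimes\LL\to\EE_T$ that is nonzero on every fiber.
The map $\II_W(-e)\otimes\LL\to\EE_T$ is injective on fibers, so it is injective with flat cokernel. The cokernel has Hilbert polynomial $P$ by \eqref{detach}.

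Conversely, let $\KK\subseteq\EE_T$ be a $T$-point of $\QQ$.
The sheaf $\KK$ is flat over $T$, hence perfect on $\PP^n_T$, so it has a determinant line bundle \cite{KM76}.
Its fibers are torsion-free of rank one. Therefore the open set $j:U\hookrightarrow\PP^n_T$ on which $\KK$ is invertible has complement of codimension at least two in each fiber, and $j_*j^*$ fixes every vector bundle.
In particular $j_*j^*\KK=\det\KK$, and the inclusion of $\KK$ factors as
$$
\KK\longrightarrow\det\KK\xrightarrow{\ f\ }\EE_T.
$$
On each fiber, both maps are generically injective, hence injective.
Thus $\KK=\II_W\otimes\det\KK$ for a flat family $W$ of codimension at least two.
By \eqref{detach}, the fibers of $\KK$ have Hilbert polynomial $\binom{t-e+n}{n}-p_\nu(t-e)$.
The coefficient of $t^{n-1}$ shows that $\det\KK=\OO(-e)\otimes\LL$ for a line bundle $\LL$ on $T$, and then $W$ has Hilbert polynomial $p_\nu$.
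The two constructions are mutually inverse.
\end{proof}

\subsection{Partitions with no part equal to one}

\begin{definition}
A quotient $\EE\twoheadrightarrow\FF$ is \textbf{complete} if $H^0(\EE(v))\to H^0(\FF(v))$ is surjective for all integers $v$.
For $n\geq2$, this says that $H^1(\KK(v))=0$ for all $v$.
\end{definition}

We consider a subsheaf $\NN\subseteq\EE$ and a group $G$ acting on $\QQ$ in each of two situations.
\begin{enumerate}[label=\normalfont(\Alph*)]
\item We have $q\geq2$. Take $\NN=\bigoplus_{i<q}\OO(-a_i)$ and $G=\Aut(\EE)$.
\item We have $\EE=\OO_{\PP^n}$, $n\geq2$, and all parts of $\lambda$ are smaller than $n$. Take $\NN\cong\OO(-1)$ to be the ideal of a hyperplane and $G=\GL(n+1)$.
\end{enumerate}
Let $\QQ'=\Quot^P(\EE/\NN)$ be the closed subscheme of $\QQ$ where $\KK\supseteq\NN$.
In (A) it is $\QQ_{(a_q,\dots,a_r)}(s,\lambda)$, whose kernels have rank one. In (B) it is $\Hilb^{p_\lambda}(\PP^{n-1})$.

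\begin{lemma}\label{reduction}
If $\QQ'$ is smooth and all its points are complete, then the same holds for $\QQ$, and $\QQ=G\cdot\QQ'$.
\end{lemma}
\begin{proof}
In both situations $\EE\to\EE/\NN$ is complete, so the points of $\QQ'$ are complete as quotients of $\EE$.
It therefore suffices to check that Lemma~\ref{criteria}(ii) applies to the action map $G\times\QQ'\to\QQ$.
The stabilizer of $\NN$ preserves $\QQ'$. It is parabolic, because for a suitable ordering it contains the triangular matrices. Hence the image is closed.

By equivariance, we need only consider the differential at $(1,\KK)$ with $\KK\in\QQ'$. There is an exact sequence
$$
0\longrightarrow T_\KK\QQ'=\Hom(\KK/\NN,\FF)\longrightarrow\Hom(\KK,\FF)\longrightarrow\Hom(\NN,\FF),
$$
so it is enough that $\Lie G$ surjects onto $\Hom(\NN,\FF)$. Up to sign, this map is the composite
$$
\Lie G\longrightarrow\Hom(\NN,\EE)\longrightarrow\Hom(\NN,\FF),
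$$
where the first arrow is the infinitesimal action on the inclusion $\NN\subseteq\EE$.
That arrow is surjective: in (A) every map $\NN\to\EE$ extends to an endomorphism of $\EE$, and in (B) the group is transitive on nonzero linear forms with smooth orbit map.
The second arrow is surjective by completeness, since $\NN$ is a sum of line bundles.
\end{proof}

\begin{prop}\label{no_ones}
If no part of $\lambda$ equals one, then $\QQ$ is smooth and all its points are complete.
\end{prop}
\begin{proof}
We use induction on $n$, in three steps.
Suppose first that $\EE=\OO_{\PP^n}$ and all parts are smaller than $n$.
If $n=1$, then $\QQ$ is the reduced point $\FF=0$. If $n\geq2$, apply the induction hypothesis and Lemma~\ref{reduction} in situation (B).

Next let $q=1$. By Proposition~\ref{rank_one} and the first step, $\QQ$ is smooth and every kernel is isomorphic to $\II_W(-e)$ with $\OO_W$ complete.
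For $n\geq2$, this gives $H^1(\KK(v))=0$ for all $v$.
For $n=1$ we have $\lambda=\varnothing$, so $\KK\cong\OO(-a_1)$ is a direct summand of $\EE$.
Either way, $\FF$ is complete.

Finally, the case $q\geq2$ follows from the second step and Lemma~\ref{reduction} in situation (A).
\end{proof}

Combining the equality $\QQ=G\cdot\QQ'$ with Proposition~\ref{rank_one}, we obtain two normal forms. For the second, the equality is applied $n-m$ times.

\begin{cor}\label{normal_form}
Let $n\geq2$.
\begin{enumerate}[label=\normalfont(\alph*)]
\item If $q\geq2$ and $\lambda=(n^c)$ with $c\geq0$, then up to $\Aut(\EE)$ every kernel is the direct sum of $\bigoplus_{i<q}\OO(-a_i)$ and a subsheaf $\OO(-a_q-c)\subseteq\bigoplus_{j\geq q}\OO(-a_j)$.
\item If $2\leq m<n$ and $d\geq1$, then every point of $\Hilb^{p_{(m^d)}}(\PP^n)$ is a hypersurface of degree $d$ in an $m$-plane.
\end{enumerate}
\end{cor}

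\subsection{Adding one point}

\begin{prop}\label{one_point}
Let $n\geq2$ and $\lambda=(\mu,1)$. Then $\QQ$ is smooth in each of the following cases.
\begin{enumerate}[label=\normalfont(\alph*)]
\item $q\geq2$ and $\mu=(n^c)$, where $c=0$, or $n\geq3$, or $c+a_q-a_{q-1}\geq3$.
\item $\EE=\OO_{\PP^n}$ and $\mu=(m^d)$, where $2\leq m<n$, $d\geq1$ and $(m,d)\notin\{(2,2),(2,3)\}$.
\end{enumerate}
\end{prop}
\begin{proof}
The scheme $\QQ_0=\QQ_\bfa(s,\mu)$ is smooth by Proposition~\ref{no_ones}.
Let $\RR$ be the projective scheme of flags $\KK\subset\KK_0\subseteq\EE$ with $\KK_0\in\QQ_0$ and $\KK_0/\KK$ of length one.
We apply Lemma~\ref{criteria}(ii) to the map $\RR\to\QQ$ that remembers $\KK$.

We first check that $\RR$ is smooth.
By \cite[Proposition~2.2]{Kle90}, it is $\Proj\Sym$ of the universal kernel on $\PP^n\times\QQ_0$.
In case (a) this kernel is locally free by Corollary~\ref{normal_form}, so $\RR$ is a projective bundle.
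In case (b) it is the ideal of the universal subscheme $\YY$.
The tangent space to $\YY$ at $(p,Y)$ is the kernel of $T_p\PP^n\oplus H^0(N_Y)\to N_Y|_p$.
This map is onto, because the normal bundle $N_Y=\OO_Y(1)^{n-m}\oplus\OO_Y(d)$ is globally generated.
Hence $\YY$ is smooth, and $\RR$ is the blow-up of $\PP^n\times\QQ_0$ along $\YY$.

Now fix a flag. Write $\KK=\ker(\theta:\KK_0\twoheadrightarrow\kk_p)$ and $\FF_0=\EE/\KK_0$.
For $\phi\in\Hom(\KK,\FF)$, let $\bar\phi:\KK\to\FF_0$ be the induced map.
The tangent vector $\phi$ lifts to $\RR$ exactly when $\bar\phi$ extends to $\KK_0$, and we must show that it always does.

By Corollary~\ref{normal_form}, there are a subsheaf $\NN\subseteq\KK_0$ and an $m$-plane $\Lambda$ such that $\EE'=\EE/\NN$ is a vector bundle on $\Lambda$ and
\begin{equation}\label{presentation}
0\longrightarrow\KK_0/\NN=\OO_\Lambda(-e)\xrightarrow{\ f\ }\EE'\longrightarrow\FF_0\longrightarrow0
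\end{equation}
is exact. In case (a), $m=n$, $\NN=\bigoplus_{i<q}\OO(-a_i)$ and $e=a_q+c$. In case (b), $\NN=\II_\Lambda$ and $e=d$.
Thus $\FF_0$ has depth at least $m-1$ at $p$. If $\mu=\varnothing$, then $f$ splits and $\FF_0$ is locally free on $\PP^n$.
The obstruction to extending $\bar\phi$ lies in $\Ext^1(\kk_p,\FF_0)$, which vanishes if the depth is at least two.
So we may assume that $m=2$, that $\mu\neq\varnothing$, and that $p$ lies in the support of $\FF_0$.

Let $g$ be a local section of $\KK_0$ with $\theta(g)\neq0$, and define $\psi(h)=\bar\phi(hg)$ for $h\in\mfm_p$.
Since $\KK_0$ is generated by $\KK$ and $g$, it suffices to find $w\in(\FF_0)_p$ with $\psi(h)=hw$ for all $h\in\mfm_p$.
If $h$ vanishes on $\Lambda$, then $\mfm_p\psi(h)=h\psi(\mfm_p)=0$, so $\psi(h)=0$ because $\FF_0$ has positive depth.
Hence $\psi$ factors through the ideal $\JJ$ of $p$ in $\Lambda\cong\PP^2$. There are two cases.

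\emph{Case 1: $\theta(\NN)=0$.}
Working in the stalks at $p$, we regard $f$ as an element of $\EE'_p$ and take $g$ to be a lift of it. Then $\FF_p=\EE'_p/\JJ f$.
Let $x,y\in\mfm_p$ restrict to local coordinates on $\Lambda$, and lift $\phi(xg),\phi(yg)$ to $u,v\in\EE'_p$.
Since $y\phi(xg)=x\phi(yg)$, we have $yu-xv=(x\alpha+y\beta)f$ for some $\alpha,\beta$. Equivalently,
$$
y(u-\beta f)=x(v+\alpha f).
$$
As $\EE'_p$ is free over $\OO_{\Lambda,p}$, there is $w$ with $u-\beta f=xw$ and $v+\alpha f=yw$. Its image in $\FF_0$ is the element we need.

\emph{Case 2: $\theta(\NN)\neq0$.}
Suppose we are in case (b) with $d=1$, so that $\KK_0$ is the ideal of a line.
Then $\theta$ kills at least $n-2$ independent linear forms in this ideal. Taking $\Lambda$ to be the plane they define, we return to Case~1.

In all remaining cases, the hypotheses say that $\NN(e-3)$ is globally generated. Indeed, $e-3\geq a_{q-1}$ in (a), and $e-3\geq1$ in (b).
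We may therefore take $g\in H^0(\NN(e-3))$, so that $\psi$ is a global map $\JJ\to\FF_0(e-3)$.
By Serre duality on $\Lambda$,
$$
\Ext^1_\Lambda(\JJ,\OO_\Lambda(-3))\cong H^1(\JJ)^\vee=0.
$$
So \eqref{presentation} shows that $\psi$ lifts to a map $\JJ\to\EE'(e-3)$.
The target is locally free and $p$ has codimension two, so the lift extends to $\OO_\Lambda$. The image of $1$ provides $w$.
\end{proof}

\section{Singular Quot schemes}
Throughout this section, $n\geq2$ and $\lambda=(\rho,1)$ for some partition $\rho$.

\begin{lemma}\label{moving_point}
Let $q\geq2$ and $\delta=a_q-a_{q-1}$. Then $\QQ$ is singular in each of the following cases.
\begin{enumerate}
\item Some part of $\rho$ is smaller than $n$.
\item $n=2$ and $\rho=(2^c)$, with $c\geq1$ and $c+\delta\leq2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix $Y\subsetneq\PP^n$ with Hilbert polynomial $p_\rho$. Each $p\in\PP^n$ gives a point of $\QQ$, with
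$$
\KK=\bigoplus_{i<q-1}\OO(-a_i)\oplus\II_p(-a_{q-1})\oplus\II_Y(-a_q),
\qquad
\FF=\kk_p\oplus\OO_Y(-a_q)\oplus\bigoplus_{j>q}\OO(-a_j).
$$
Expand $\Hom(\KK,\FF)$ along these direct sums.
Since $\PP^n$ is homogeneous, only the two terms involving both $p$ and $Y$ can vary in dimension with $p$. Their dimensions are
$$
\alpha(p)=\dim\Hom(\II_Y,\kk_p),\qquad\beta(p)=\dim\Hom(\II_p,\OO_Y(-\delta)).
$$
The function $\alpha$ counts the minimal generators of $\II_Y$ at $p$, and is upper semicontinuous.
So is $\beta$, because the Koszul presentation of $\II_p$ expresses it locally as the nullity of a matrix of regular functions of $p$.
If $\QQ$ is smooth, then $\alpha+\beta$ is constant by Lemma~\ref{criteria}(i), and hence both $\alpha$ and $\beta$ are constant.

In case (i), Lemma~\ref{examples} provides $Y$ with $\II_Y$ not invertible, so $\alpha$ is not constant.
In case (ii), let $Y$ be a line or a smooth conic, according as $c=1$ or $c=2$.
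Then $\OO_Y(-\delta)$ has degree $-c\delta\geq-1$ on $Y\cong\PP^1$, so $H^1(\OO_Y(-\delta))=0$. We obtain an exact sequence
$$
0\longrightarrow H^0(\OO_Y(-\delta))\longrightarrow\Hom(\II_p,\OO_Y(-\delta))\longrightarrow\Ext^1(\kk_p,\OO_Y)\longrightarrow0.
$$
The last term is nonzero exactly when $p\in Y$, so $\beta$ is not constant.
\end{proof}

\begin{lemma}\label{fixed_locus}
Suppose that all parts of $\rho$ are smaller than $n$ and that $\Hilb^{p_\rho+1}(\PP^n)$ is smooth.
Then every subscheme of $\PP^{n-1}$ with Hilbert polynomial $p_\rho$ is a local complete intersection.
\end{lemma}
\begin{proof}
Let $H=V(x_0)$ and let $\YY\subseteq H\times\Hilb^{p_\rho}(H)$ be the universal subscheme.
Let $\mathbf G_m$ act on $\PP^n$ by scaling $x_0$.
We claim that $\YY$ is an open subscheme of the fixed-point scheme of $\Hilb^{p_\rho+1}(\PP^n)$.

The complement of $o=[1:0:\cdots:0]$ is $\Spec_H\bigoplus_{i\geq0}\OO_H(-i)x_0^i$, and the action corresponds to the grading.
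An invariant closed subscheme $Z\subseteq\PP^n_T$ that avoids $o$ is finite over $H_T$ and is defined by a graded ideal.
Giving such a $Z$ thus amounts to giving a finite chain $Y_0\supseteq Y_1\supseteq\cdots$ of closed subschemes of $H_T$, with
$$
\OO_Z=\bigoplus_{i\geq0}\OO_{Y_i}(-i)\,x_0^i.
$$
Moreover, $Z$ is flat over $T$ if and only if every $Y_i$ is flat, and then the $Y_i$ have locally constant Hilbert polynomials.
So we obtain an open subscheme of the fixed-point scheme by requiring that $Z$ avoid $o$ and that $Y_0,Y_1,Y_2$ have Hilbert polynomials $p_\rho,1,0$.
Its $T$-points are the flat families $Y_0$ with Hilbert polynomial $p_\rho$ together with a section $Y_1$. These are the $T$-points of $\YY$, which proves the claim.

By Theorem~\ref{iversen}, $\YY$ is smooth.
For $(p,Y)\in\YY$, consider the flat local homomorphism from $A=\OO_{\Hilb^{p_\rho}(H),Y}$ to $B=\OO_{\YY,(p,Y)}$.
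Since $B$ is regular, so is $A$ \cite[Theorem~23.7]{Mat86}.
By flatness, a regular system of parameters of $A$ is a regular sequence in $B$. Hence $\OO_{Y,p}=B/\mfm_AB$ is a complete intersection.
\end{proof}

\section{The classification}
It remains to treat the projective line and to assemble the cases.

\begin{prop}\label{line}
Let $n=1$, $q\geq2$ and $\lambda=(1^b)$ with $b\geq1$.
Then $\QQ$ is smooth if and only if no $j>q$ satisfies $a_1+2\leq a_j\leq a_q+b$.
\end{prop}
\begin{proof}
Every kernel splits as $\KK\cong\bigoplus_{i\leq q}\OO(-e_i)$.
If the $e_i$ are in increasing order, then the injectivity of $\KK\to\EE$ gives $e_i\geq a_i$, and comparing degrees gives $\sum_{i\le q}(e_i-a_i)=b$.
Hence $a_1\leq e_i\leq a_q+b$.

Suppose that there is no such $j$.
If $a_j>a_q+b$, then $\Hom(\KK,\OO(-a_j))=0$ for all $\KK$, so by cohomology and base change the universal kernel maps to zero in $\OO(-a_j)$.
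Deleting these summands from $\EE$ therefore does not change $\QQ$.
After doing so, either $r=q$ and $\FF$ is torsion, or $a_r\leq a_1+1$ and $\Ext^1(\KK,\EE)=0$.
In both cases $\Ext^1(\KK,\FF)=0$, so $\QQ$ is smooth.

For the converse, consider the kernels with
$$
(e_1,\dots,e_q)=(a_1,\dots,a_{q-1},a_q+b)\quad\text{and}\quad(a_1+1,a_2,\dots,a_{q-1},a_q+b-1),
$$
each embedded by maps $\OO(-e_i)\hookrightarrow\OO(-a_i)$.
For both, $\FF$ is the direct sum of a sheaf of length $b$ and $\bigoplus_{j>q}\OO(-a_j)$. Thus
$$
\dim\Hom(\KK,\FF)=qb+\sum_{i\leq q<j}h^0(\OO(e_i-a_j)).
$$
The first dimension exceeds the second by
$\#\{j>q:a_j\leq a_q+b\}-\#\{j>q:a_j\leq a_1+1\}$.
This is the number of indices $j$ in the statement, so Lemma~\ref{criteria}(i) completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The assertion on irreducibility is Lemma~\ref{criteria}(i).

Let $n=1$. The case $b=0$ is covered by Proposition~\ref{no_ones}, the case $q=1$ by Proposition~\ref{rank_one}, and all others by Proposition~\ref{line}. This gives (i).

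Let $n\geq2$ and $q\geq2$. If no part of $\lambda$ equals one, then $\QQ$ is smooth by Proposition~\ref{no_ones}.
Otherwise $\lambda=(\rho,1)$, and exactly one of Proposition~\ref{one_point}(a) and Lemma~\ref{moving_point} applies. This gives (iv) and (v).

Let $n\geq2$ and $q=1$. By Proposition~\ref{rank_one}, we may replace $\QQ$ by $\Hilb^{p_\nu}(\PP^n)$, where $\nu$ consists of the parts of $\lambda$ smaller than $n$.
For $n=2$, Theorem~\ref{fogarty} gives (ii), so assume $n\geq3$.
If no part of $\nu$ equals one, then $\QQ$ is smooth by Proposition~\ref{no_ones}.
Otherwise $\nu=(\rho,1)$, and there are three possibilities.

\emph{The partition $\rho$ has two different parts.}
Lemma~\ref{examples}, applied in $\PP^{\rho_1}\subseteq\PP^{n-1}$, gives a subscheme with Hilbert polynomial $p_\rho$ that is not a local complete intersection.
By Lemma~\ref{fixed_locus}, $\QQ$ is singular.

\emph{We have $\nu=(1^d)$.}
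If $d\geq4$, take the union in $\PP^{n-1}$ of $d-4$ reduced points and a copy of $\Spec\kk[x,y]/(x,y)^2$.
It has length $d-1$ and is not a local complete intersection, so $\QQ$ is singular by Lemma~\ref{fixed_locus}.
If $d\leq3$, then every $Z\in\QQ$ lies in a plane $\Lambda$.
By Theorem~\ref{fogarty}, $Z$ is a limit of reduced subschemes, so $\QQ$ has dimension at least $nd$ at $Z$. The same theorem gives
$$
\dim\Hom(\II_Z,\OO_Z)\leq\dim\Hom(\II_{Z/\Lambda},\OO_Z)+\dim\Hom(\II_\Lambda,\OO_Z)=2d+(n-2)d=nd.
$$
Hence $\QQ$ is smooth.

\emph{We have $\nu=(m^d,1)$ with $m\geq2$ and $d\geq1$.}
By Proposition~\ref{one_point}(b), $\QQ$ is smooth unless $m=2$ and $d\in\{2,3\}$.
For these two cases we compare normal bundles.
A smooth rational curve of degree $k$ in $\PP^n$ has $h^0(N)=(n+1)(k+1)-4$, by the Euler sequence.
A smooth plane cubic has $N=\OO(1)^{n-2}\oplus\OO(3)$, so $h^0(N)=3n+3$.
For $d=2$ we have $p_\nu=2t+2$. The tangent space to $\QQ$ has dimension $4n-4$ at two skew lines, and $4n-1$ at the disjoint union of a conic and a point.
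For $d=3$ we have $p_\nu=3t+1$. The tangent space has dimension $4n$ at a twisted cubic, and $4n+3$ at the disjoint union of a plane cubic and a point.
By Lemma~\ref{criteria}(i), $\QQ$ is singular in both cases. This gives (iii).
\end{proof}

\end{document}
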